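\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\begin{document}
\title{Sharp entropy power inequalities attained by maximum R\'enyi entropy distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}:
For $q>1$, Johnson and Vignat defined a convolution which preserves the R\'enyi maximisers, and proved an Entropy Power Inequality for it in terms of the Shannon entropy of randomly rescaled vectors. We prove such an inequality for the $q$-R\'enyi entropy itself. It has constant $1$, holds in $\re^n$ for every $q>n/(n+2)$ and any number of summands, and is an equality exactly for R\'enyi maximisers with proportional covariances. It uses a corrected convolution, and we show that it is false for the original one. For $q<1$ we prove further that the inequality holds for the ordinary sum, under a canonical conditionally independent coupling, if and only if $q\ge 1-2/n$.

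{\bf Keywords}: Entropy Power Inequality, maximum entropy, R\'enyi entropy, Student distributions

{\bf Mathematics Subject Classification}: Primary 94A17; Secondary 60E15

\section{Introduction}

One may ask how far the Entropy Power Inequality is tied to the Shannon entropy $H(X)=-\int f\log f$. Here and below, random vectors take values in $\re^n$ and have a density and finite second moments. The inequality of Shannon \cite{shannon} and Stam \cite{stam} (see also \cite{carlen,dembo}) states that for independent $X_1,\dots,X_k$,
\begin{equation}\label{eq:epi}
e^{2H(X_1+\dots+X_k)/n}\ \ge\ \sum_{i=1}^k e^{2H(X_i)/n}.
\end{equation}
If $k\ge2$ and the entropies are finite, equality holds if and only if the $X_i$ are Gaussian with proportional covariances. Thus the extremal laws are those which maximise entropy for a given covariance. We seek the same statement for the following entropies.

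\begin{definition}
If $X$ has density $f$, and $q>0$, $q\ne1$, put $H_q(X)=\frac1{1-q}\log\int f^q$. Put $H_1=H$. We use the parameters
\[
\alpha=\frac1{q-1},\quad a=\alpha+1+\frac n2\quad(q>1),\qquad
\gamma=\frac1{1-q},\quad b=\gamma-\frac n2\quad(q<1).
\]
For $q>n/(n+2)$ and positive definite $C$, let $R_{q,C}$ have density $g_{q,C}$ proportional to
\[
\big(a-\tfrac12x^TC^{-1}x\big)_+^{\alpha}\quad(q>1),\qquad
\big(b-1+\tfrac12x^TC^{-1}x\big)^{-\gamma}\quad(q<1),
\]
and let $R_{1,C}=Z_C\sim\mathcal N(0,C)$. We call these laws $q$-R\'enyi. The normalised R\'enyi entropy power is
\[
N_q(X)=\exp\Big(\frac2n\big(H_q(X)-H_q(R_{q,I})\big)\Big).
\]
\end{definition}

For $q<1$ the condition $q>n/(n+2)$ means that $b>1$. The vector $R_{q,C}$ has mean $0$ and covariance $C$, and $N_q(R_{q,C})=|C|^{1/n}$. Its maximum entropy property is due to Costa, Hero and Vignat \cite{costa}; see also Lutwak, Yang and Zhang \cite{lutwak}.

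\begin{proposition}\label{prop:max}
Let $q>n/(n+2)$ and $\E XX^T=C$. Then $N_q(X)\le|C|^{1/n}$, with equality if and only if $X\sim R_{q,C}$.
\end{proposition}

For independent sums, the R\'enyi analogue of (\ref{eq:epi}) fails for every $q\ne1$ (see Wu and Yu \cite{wuyu}). For $q>1$ it holds with a constant smaller than $1$ (Bobkov and Chistyakov \cite{bc}, Ram and Sason \cite{ram}), or with $N_q$ raised to a power larger than $1$ (Bobkov and Marsiglietti \cite{bm}, Li \cite{li}). Marsiglietti and Melbourne \cite{mm} give versions for $q<1$ and log-concave densities. Wu and Li \cite{wuli} show that the bounds of \cite{li,mm,ram} are the best dimension-free ones, and are never attained. Wang and Madiman \cite{wang} conjectured that the $q$-R\'enyi laws are extremal for independent sums, but Jaye, Livshyts, Paouris and Pivovarov \cite{jaye} disproved this.

An exact analogue of (\ref{eq:epi}) therefore needs a different way of adding. For $n=1$ and $q=3$, free convolution is one: Voiculescu's free Stam inequality \cite{voic} says that it makes $1/\int f^3$ superadditive. For all $n$ and $q>1$, Johnson and Vignat \cite{jv} introduced the $\star$-convolution, and proved the inequality (\ref{eq:jv}) below. Its extremal laws are $q$-R\'enyi, but the entropy in it is a Shannon entropy, and $H_q$ does not appear. This paper improves their theorem as follows.
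\begin{enumerate}
\item In Definition \ref{def:oplus} we correct the $\star$-convolution and extend it to all $q>n/(n+2)$. The new operation $\oplus$ agrees with $\star$ on $q$-R\'enyi laws, has covariance at most the sum of the covariances, and tends to addition as $q\to1$. Theorem \ref{thm:main} shows that
\[
N_q(X_1\oplus\dots\oplus X_k)\ \ge\ N_q(X_1)+\dots+N_q(X_k),
\]
with equality only for $q$-R\'enyi laws with proportional covariances.
\item Proposition \ref{prop:nogo} shows that the correction is needed, since this inequality is false for $\star$ for every $q>1$ and every $n$. Corollary \ref{cor:star} gives a sharp R\'enyi inequality which $\star$ does satisfy.
\item For $q<1$ we can keep ordinary addition and change the coupling instead. Theorem \ref{thm:sum} proves the inequality for a conditionally independent coupling whenever $q\ge1-2/n$. Proposition \ref{prop:range} shows that this range is exact at both ends.
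\end{enumerate}

First, we extend to arbitrary laws the stochastic representations which link $q$-R\'enyi and Gaussian vectors \cite[Proposition 1.4]{jv}. We write $G_c$ for a random variable with density $p_c(s)=s^{c-1}e^{-s}/\Gamma(c)$ on $(0,\infty)$, independent of the vectors under discussion. Given a pair $(X,\tau)$ with $\tau\ge0$ and $\E\tau=1$, define the law of $X^{[\tau]}$ by
\begin{equation}\label{eq:tilt}
\E\,h(X^{[\tau]})=\E\big[\tau\,h(X/\sqrt\tau);\ \tau>0\big]
\end{equation}
for all measurable $h\ge0$. That is, we divide by $\sqrt\tau$ and size-bias by $\tau$.

\begin{definition}\label{def:maps}
Let $X$ and $W$ have densities $f$ and $g$. Define maps $\G=\G_q$ and $\R=\R_q$ on laws as follows.
\begin{enumerate}
\item {\bf Student-$r$.} For $q>1$, put $\G X=\sqrt{G_a/a}\,X$ and $\R W=W^{[\tau]}$, where
\begin{equation}\label{eq:taur}
\tau=\frac1a\Big(G_{\alpha+1}+\log\frac t{g(W)}\Big)_+
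\end{equation}
and the constant $t>0$ is fixed by $\E\tau=1$.
\item {\bf Student-$t$.} For $n/(n+2)<q<1$, put $\R W=\sqrt{(b-1)/G_b}\,W$ and $\G X=X^{[\tau]}$, where
\begin{equation}\label{eq:taut}
\tau=\frac{\phi(X)}{G_\gamma},\qquad \phi=(\gamma-1)\frac{f^{q-1}}{\int f^q}.
\end{equation}
\end{enumerate}
\end{definition}

These definitions make sense. Since $\log_+y\le y$,
\begin{equation}\label{eq:logplus}
\E\log_+\frac1{g(W)}\le\E|W|^2+\E\log_+\frac{e^{-|W|^2}}{g(W)}\le\E|W|^2+\pi^{n/2}.
\end{equation}
Hence the mean of (\ref{eq:taur}) is finite, and increases continuously and strictly from $0$ to $\infty$ with $t$. In (\ref{eq:taut}), $\int f^q<\infty$ by Proposition \ref{prop:max}, and $\E\tau=1$ because $\E\phi(X)=\gamma-1$ and $\E G_\gamma^{-1}=1/(\gamma-1)$. By (\ref{eq:tilt}), all four maps preserve absolute continuity, and
\begin{equation}\label{eq:moments}
\E(\G X)(\G X)^T=\E XX^T,\qquad \E(\R W)(\R W)^T\preceq\E WW^T .
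\end{equation}
The key fact is that entropy power is not lost in either direction.

\begin{proposition}\label{prop:key}
Let $q>n/(n+2)$, $q\neq1$.
\begin{enumerate}
\item $\G R_{q,C}\sim Z_C$ and $\R Z_C\sim R_{q,C}$.
\item $N_q(\R W)\ge N_1(W)$ for every $W$.
\item $N_1(\G X)\ge N_q(X)$ for every $X$. If $N_1(\G X)=N_q(X)>0$, then $\R\G X\sim X$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Section \ref{sec:pfr} for $q>1$ and Section \ref{sec:pft} for $q<1$.
\end{proof}

\section{$\oplus$-convolution and R\'enyi entropy}

In this section we define the $\oplus$-convolution, list its properties in Lemma \ref{lem:props}, and prove the Entropy Power Inequality for it in Theorem \ref{thm:main}.

We begin by restating the result of Johnson and Vignat, whose parameter $m$ is our $2a$. Let $q>1$, and let $S,T$ be independent with mean $0$ and covariances $C_S,C_T$. Put $C=C_S+C_T$ and $W=\G S+\G T$, with independent summands. Then
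\begin{equation}\label{eq:star}
S\star T=\frac W{\sqrt{\tau_\star}},\qquad
\tau_\star=\frac1a\Big(G_{\alpha+1}+\frac12W^TC^{-1}W\Big).
\end{equation}
Write $d(X|R_{q,C})=D(\G X\|Z_C)$, where $D$ is relative entropy. Theorem 2.4 of \cite{jv} states that
\begin{equation}\label{eq:jv}
|C|^{1/n}e^{-2d(S\star T|R_{q,C})/n}\ \ge\
|C_S|^{1/n}e^{-2d(S|R_{q,C_S})/n}+|C_T|^{1/n}e^{-2d(T|R_{q,C_T})/n}.
\end{equation}
We keep their scheme of passing to the Gaussian side, adding there, and returning.

\begin{definition}\label{def:oplus}
Let $q>n/(n+2)$, $q\ne1$, and let $X_1,\dots,X_k$ have mean $0$. Taking $\G X_1,\dots,\G X_k$ independent, define
\[
X_1\oplus\dots\oplus X_k=\R W,\qquad W=\sum_{i=1}^k\big(\G X_i-\E\,\G X_i\big).
\]
\end{definition}

For $q>1$ the means $\E\,\G X_i$ vanish, and $\oplus$ differs from $\star$ in two ways. The quadratic form in (\ref{eq:star}) is replaced by $\log(t/g(W))$, and the law is size-biased. Neither change has any effect when $W$ is Gaussian. The operation is defined for $k$ summands at once, and we do not claim that it is associative.

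\begin{lemma}\label{lem:props}
Let $X_i$ have mean $0$ and covariance $C_i$, and put $Y=X_1\oplus\dots\oplus X_k$.
\begin{enumerate}
\item If $X_i\sim R_{q,C_i}$ for each $i$, then $Y\sim R_{q,C_1+\dots+C_k}$.
\item $\E YY^T\preceq C_1+\dots+C_k$.
\item $AX_1\oplus\dots\oplus AX_k\sim AY$ for every invertible matrix $A$.
\item If the $X_i$ are independent with finite Shannon entropies, then $Y\to X_1+\dots+X_k$ in distribution as $q\to1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from Proposition \ref{prop:key}.1, and Part 2 from (\ref{eq:moments}). Part 3 holds because the variables $\tau$ in (\ref{eq:taur}) and (\ref{eq:taut}) are unchanged by invertible linear maps.

For Part 4, note that if $\tau\to1$ in probability then $\E|\tau-1|=2\E(1-\tau)_+\to0$, so that (\ref{eq:tilt}) does not affect limits in distribution. Also $G_a/a\to1$ and $(b-1)/G_b\to1$ in probability.

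As $q\uparrow1$, dominated convergence gives $\int f^q\to1$, so $\tau\to1$ in (\ref{eq:taut}). Hence $\G X_i\to X_i$ in distribution, and $\E\,\G X_i\to0$ by (\ref{eq:moments}). The claim follows.

As $q\downarrow1$, we have $W\to\sum X_i$. Since conditioning reduces entropy, $H(W)\ge H(X_1)+\frac n2\E\log(G_a/a)$, which is bounded below. With (\ref{eq:logplus}), this shows that $\E|\log g(W)|$ is bounded. So (\ref{eq:taur}) takes the form $\tau=(1+a^{-1}\log t+\epsilon_q)_+$ with $\E|\epsilon_q|\to0$. The condition $\E\tau=1$ forces $a^{-1}\log t\to0$, and so $\tau\to1$.
\end{proof}

By Part 2 and Proposition \ref{prop:max}, $N_q(Y)\le|C_1+\dots+C_k|^{1/n}$, just as for an independent sum. Our main result is the lower bound.

\begin{theorem}\label{thm:main}
Let $q>n/(n+2)$, $q\ne1$, and $k\ge2$. For $n$-dimensional random vectors $X_1,\dots,X_k$ with mean $0$,
\begin{equation}\label{eq:main}
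N_q(X_1\oplus\dots\oplus X_k)\ \ge\ \sum_{i=1}^kN_1(\G X_i)\ \ge\ \sum_{i=1}^kN_q(X_i).
\end{equation}
If each $N_q(X_i)>0$, the outer terms are equal if and only if the $X_i$ are $q$-R\'enyi with proportional covariances.
\end{theorem}
\begin{proof}
Apply in turn Proposition \ref{prop:key}.2, Equation (\ref{eq:epi}) and Proposition \ref{prop:key}.3:
\[
N_q(\R W)\ \ge\ N_1(W)\ \ge\ \sum_iN_1(\G X_i)\ \ge\ \sum_iN_q(X_i).
\]
Suppose that each $N_q(X_i)>0$ and that the last two inequalities are equalities. Then $\G X_i\sim\mathcal N(\mu_i,\Sigma_i)$ with the $\Sigma_i$ proportional, and $X_i\sim\R\G X_i$. For $q>1$ we have $\mu_i=\E\sqrt{G_a/a}\;\E X_i=0$. For $q<1$ we have $0=\E X_i=\mu_i\,\E\sqrt{(b-1)/G_b}$, so again $\mu_i=0$. Hence $X_i\sim\R Z_{\Sigma_i}\sim R_{q,\Sigma_i}$. The converse follows from Lemma \ref{lem:props}.1.
\end{proof}

To compare with (\ref{eq:jv}), take $q>1$. If $\E YY^T\preceq C$ then $d(Y|R_{q,C})\le H(Z_C)-H(\G Y)$, with equality when $\E YY^T=C$. So the middle term of (\ref{eq:main}) is exactly the right side of (\ref{eq:jv}), while
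\[
|C|^{1/n}e^{-2d(S\oplus T|R_{q,C})/n}\ \ge\ N_1\big(\G(S\oplus T)\big)\ \ge\ N_q(S\oplus T).
\]
Thus Theorem \ref{thm:main} implies (\ref{eq:jv}) with $\oplus$ in place of $\star$, and inserts the R\'enyi entropy power between its two sides.

\begin{remark}
Covariances can be made to add exactly. Let $Y=X_1\oplus\dots\oplus X_k$ have covariance $\Sigma\preceq C=\sum C_i$. Then $(C\Sigma^{-1})^{1/2}(Y-\E Y)$ has mean $0$, covariance $C$, and entropy at least that of $Y$. So Theorem \ref{thm:main} holds for it too.
\end{remark}

The same proof gives a sharp R\'enyi inequality for the original $\star$-convolution. It is stated through the map $\Theta_D(x)=x/\sqrt{1+x^TD^{-1}x}$ and the dual order $\widetilde q=1-1/a$ which are used in \cite{jv}.

\begin{corollary}\label{cor:star}
Let $q>1$, and let $S,T,C$ be as in (\ref{eq:star}), with $N_q(S),N_q(T)>0$. Then
\[
\frac\alpha a\,N_{\widetilde q}\big(\Theta_{2aC}^{-1}(S\star T)\big)\ \ge\ N_q(S)+N_q(T),
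\]
and equality characterises $q$-R\'enyi pairs with proportional covariances.
\end{corollary}
\begin{proof}
The order $\widetilde q$ has parameters $\gamma=a$ and $b=\alpha+1>1$. By (\ref{eq:star}),
\[
\Theta_{2aC}^{-1}(S\star T)=\sqrt{a/G_{\alpha+1}}\,W\sim\sqrt{a/\alpha}\;\R_{\widetilde q}W .
\]
By Proposition \ref{prop:key}, the left side of the inequality is at least $N_1(W)$, with equality for Gaussian $W$. Continue as in Theorem \ref{thm:main}.
\end{proof}

Both $\star$ and $\oplus$ depend on the laws of the summands, and not only on their values. By Proposition \ref{prop:max}, any operation which satisfies Lemma \ref{lem:props}.2 and makes $N_q$ superadditive must send $(R_{q,sI},R_{q,tI})$ to $R_{q,(s+t)I}$. The next result shows that $\star$ had to be changed, and that the dependence on the laws cannot be removed.

\begin{proposition}\label{prop:nogo}
Let $n\ge1$.
\begin{enumerate}
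\item For every $q>1$ there are i.i.d.\ spherically symmetric $S,T$ such that $N_q(S\star T)<N_q(S)+N_q(T)$.
\item Let $q>n/(n+2)$, $q\ne1$. There is no measurable map $\Phi$ and random element $\omega$ such that, for all $s,t>0$ and with independent arguments,
\[
\Phi(R_{q,sI},R_{q,tI},\omega)\sim R_{q,(s+t)I}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
See Section \ref{sec:counter}.
\end{proof}

\section{$q$-temperature and isothermal sums}

In this section we show that for $q<1$ the sharp inequality holds for the ordinary sum of suitably coupled vectors.

Let $0<q<1$ and $H_q(X)<\infty$. We call the variable $\tau$ of (\ref{eq:taut}) the \emph{$q$-temperature} of $X$. For $c>1$ write $\kappa_c=c-1+\log\Gamma(c)-c\log(c-1)$, and put $\phi=\infty$ where $f=0$. Since $f\phi^\gamma=(\gamma-1)^\gamma e^{-H_q(X)}$ where $f>0$, the pair $(X,\tau)$ has density
\begin{equation}\label{eq:FX}
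F_X(x,\theta)=\theta^{-\gamma-1}\exp\Big(\gamma-1-\kappa_\gamma-H_q(X)-\frac{\phi(x)}\theta\Big).
\end{equation}
Given $\tau=\theta$, the vector $X$ therefore has a bounded density proportional to $e^{-\phi/\theta}$. The idea of writing a power law as a mixture of Gibbs laws over the temperature comes from statistical physics; see Wilk and W{\l}odarczyk \cite{wilk} and Beck and Cohen \cite{beck}. We need a variational property of this mixture.

\begin{lemma}\label{lem:var}
Let $0<q<1$ and $H_q(X)<\infty$. Let $\tau>0$ be any random variable such that $\E\tau=1$ and $(X,\tau)$ has a density $F$. Then
\[
\E\big[-\tau\log\big(\tau^{\gamma+1}F(X,\tau)\big)\big]\ \le\ H_q(X)+\kappa_\gamma ,
\]
where the expectation exists in $[-\infty,\infty)$. Equality holds for the $q$-temperature.
\end{lemma}
\begin{proof}
The variable
\[
-\tau\log\big(\tau^{\gamma+1}F_X(X,\tau)\big)=\tau\big(H_q(X)+\kappa_\gamma-\gamma+1\big)+\phi(X)
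\]
is integrable, with mean $H_q(X)+\kappa_\gamma$. The remaining term $\tau\log(F_X/F)$ is at most $\tau F_X/F-\tau$, whose mean is at most $\iint\theta F_X\,dx\,d\theta-1=0$.
\end{proof}

Since $e^{-\phi/\theta}$ is at most a constant multiple of $\theta^\gamma f$, the $q$-temperature has a positive continuous density on $(0,\infty)$. Its quantile function is thus a $C^1$ bijection from $(0,1)$ to $(0,\infty)$ with positive derivative.

\begin{definition}
Let $X_1,\dots,X_k$ have finite $q$-R\'enyi entropies. Let $\phi_i$ be as in (\ref{eq:taut}), and let $\theta_i$ be the quantile function of the $q$-temperature of $X_i$. We say that $X_1,\dots,X_k$ are \emph{$q$-isothermal} if, given a variable $U$ uniform on $(0,1)$, they are independent with densities proportional to $e^{-\phi_i/\theta_i(U)}$.
\end{definition}

By (\ref{eq:FX}), any such marginal laws have exactly one $q$-isothermal coupling. The property is preserved when a separate invertible affine map is applied to each $X_i$.

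Notice that as $q\uparrow1$ this coupling tends to the independent one in total variation. Indeed, given $X=x$, the variable $-\log\tau$ equals $\log G_\gamma+\epsilon$ plus a constant not depending on $x$, where $\epsilon=\gamma^{-1}\log f(x)$. Now
\[
D(\log G_\gamma\|\log G_\gamma+\epsilon)=\gamma(e^{-\epsilon}-1+\epsilon)\to0.
\]
By Pinsker's inequality and dominated convergence, the law of each pair $(X_i,U)$ approaches the product of its marginals, and the claim follows by conditional independence.

\begin{theorem}\label{thm:sum}
Let $0<q<1$ with $q\ge1-2/n$, and let $k\ge2$. If $X_1,\dots,X_k$ are $q$-isothermal, then
\begin{equation}\label{eq:sum}
e^{2H_q(X_1+\dots+X_k)/n}\ \ge\ \sum_{i=1}^ke^{2H_q(X_i)/n}.
\end{equation}
Equality holds if and only if $q>n/(n+2)$ and the $X_i$ are translates of $q$-R\'enyi vectors with proportional covariances.
\end{theorem}
\begin{proof}
The condition $q\ge1-2/n$ says that $b\ge0$. Hence the function
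\[
\Lambda(v,\theta,\eta)=\frac n2\,\theta\log\frac v\theta+\theta\log\frac\eta\theta-b\,\theta\log\theta
\]
is jointly concave on $(0,\infty)^3$. It is strictly increasing in $v$.

Put $Y=\sum X_i$. We may assume that $H_q(Y)<\infty$, since otherwise (\ref{eq:sum}) is strict. Let $M$ be the right side of (\ref{eq:sum}). As in the linearised form of (\ref{eq:epi}) (see \cite{dembo}), take weights $\lambda_i=e^{2H_q(X_i)/n}/M$, and define
\[
\theta=\sum_i\lambda_i\theta_i,\qquad \tau=\theta(U),
\]
so that $\E\tau=1$. Write $\frac n2\log v_i(u)$ and $\frac n2\log v(u)$ for the Shannon entropies of $X_i$ and $Y$ given $U=u$. These are finite for almost every $u$, because the conditional densities are bounded and have finite second moments. By (\ref{eq:epi}),
\begin{equation}\label{eq:cond}
v(u)\ \ge\ \sum_iv_i(u).
\end{equation}
If $g_u$ is the density of $Y$ given $U=u$, then $(Y,\tau)$ has density $F(y,\theta(u))=g_u(y)/\theta'(u)$. Since $\gamma+1=n/2+1+b$,
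\[
\E\big[-\tau\log\big(\tau^{\gamma+1}F(Y,\tau)\big)\,\big|\,U=u\big]=\Lambda\big(v(u),\theta(u),\theta'(u)\big).
\]
The same identity holds for each pair $(X_i,\theta_i(U))$. The equality case of Lemma \ref{lem:var}, together with $\int_0^1\theta_i=1$, then gives
\[
\int_0^1\Lambda(v_i/\lambda_i,\theta_i,\theta_i')\,du=H_q(X_i)+\kappa_\gamma-\frac n2\log\lambda_i=\frac n2\log M+\kappa_\gamma .
\]
Now use Lemma \ref{lem:var} for $(Y,\tau)$, then (\ref{eq:cond}), then concavity:
\begin{align*}
H_q(Y)+\kappa_\gamma&\ \ge\ \int_0^1\Lambda(v,\theta,\theta')\,du
\ \ge\ \int_0^1\Lambda\Big(\sum_iv_i,\theta,\theta'\Big)du\\
&\ \ge\ \sum_i\lambda_i\int_0^1\Lambda(v_i/\lambda_i,\theta_i,\theta_i')\,du\ =\ \frac n2\log M+\kappa_\gamma .
\end{align*}
This is (\ref{eq:sum}).

Equality forces equality in (\ref{eq:cond}) for almost every $u$. For such a $u$, the conditional laws of the $X_i$ are Gaussian with proportional covariances. So almost everywhere $\phi_i(x)=c_i+(x-\mu_i)^TA_i(x-\mu_i)$, with $c_i\ge0$ and proportional positive definite $A_i$. The density of $X_i$ is a multiple of $\phi_i^{-\gamma}$, and $H_q(X_i)<\infty$ means that $\int\phi_i^{1-\gamma}<\infty$. This requires $\gamma-1>n/2$, that is $q>n/(n+2)$, and also $c_i>0$. So the $X_i$ have the stated form.

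Conversely, let $X_i\sim\mu_i+R_{q,C_i}$. By the first paragraph of Section \ref{sec:pft}, every $q$-temperature has the law of $(b-1)/G_b$, and given that it equals $\theta$ we have $X_i\sim\mathcal N(\mu_i,\theta C_i)$. Hence $Y$ is a translate of $R_{q,\sum C_i}$, which gives equality when the $C_i$ are proportional.
\end{proof}

If $X_1,X_2$ are $q$-isothermal with the same law, then they are conditionally i.i.d., and Theorem \ref{thm:sum} applies to $X_1-X_2$ as well as to $X_1+X_2$. Part 2 below shows that no coupling behaves like this when $q>1$.

\begin{proposition}\label{prop:range}
Consider only couplings for which the relevant sum or difference has a density.
\begin{enumerate}
\item If $0<q<1-2/n$, there are two bounded, compactly supported densities for which (\ref{eq:sum}) fails under every coupling.
\item If $q>1$ and $X_1,X_2\sim R_{q,I}$ are conditionally i.i.d.\ given some $\sigma$-field, then $N_q(X_1-X_2)<N_q(X_1)+N_q(X_2)$.
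\end{enumerate}
\end{proposition}
\begin{proof}
See Section \ref{sec:counter}.
\end{proof}

We leave open whether, for $q>1$, some natural coupling which is not conditionally independent satisfies (\ref{eq:sum}) with the $q$-R\'enyi laws extremal.

\appendix
\section{Proofs}

To prove Parts 2 and 3 of Proposition \ref{prop:key}, we find a constant $\kappa=\kappa(n,q)$ such that for all $W$ and $X$,
\begin{equation}\label{eq:two}
H_q(\R W)\ge H(W)-\kappa,\qquad H(\G X)\ge H_q(X)+\kappa .
\end{equation}
Given Part 1, the choices $W=Z_I$ and $X=R_{q,I}$ show that $\kappa=H(Z_I)-H_q(R_{q,I})$. Then (\ref{eq:two}) consists of exactly the two inequalities claimed.

\subsection{Entropy comparison for $q>1$}\label{sec:pfr}

Both inequalities in (\ref{eq:two}) come from one integral. Put $K=\Gamma(a)/(a^{n/2}\Gamma(\alpha+1))$. For a probability density $g$ and $t>0$, define
\[
\ell(x,s)=\Big(1+\frac1s\log\frac{g(\sqrt{s/a}\,x)}t\Big)_+,\qquad x\in\re^n,\ s>0 .
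\]

\begin{lemma}\label{lem:int}
We have
\[
\iint\ell(x,s)^{\alpha+1}p_{a+1}(s)\,ds\,dx\ \le\ \frac{\alpha+1}{aKt},
\]
with equality if and only if $g\le t$ almost everywhere.
\end{lemma}
\begin{proof}
Substitute $w=\sqrt{s/a}\,x$. Since $a=\alpha+1+n/2$, the powers of $s$ cancel, and the integral equals
\[
\frac{a^{n/2}}{a\Gamma(a)}\int_{\re^n}\int_0^\infty\Big(s+\log\frac{g(w)}t\Big)_+^{\alpha+1}e^{-s}\,ds\,dw .
\]
Taken over all $s\in\re$, the inner integral would be $\Gamma(\alpha+2)g(w)/t$. The range $s<0$ contributes nothing to this exactly when $g(w)\le t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $q>1$]
We take $\kappa=\frac n2+\log K+\alpha\log\frac{\alpha+1}a$.

1. Let $W$ have density $g$, let $t$ be as in (\ref{eq:taur}), and put $V=G_{\alpha+1}+\log(t/g(W))$, so that $\tau=V_+/a$. The pair $(W,V)$ has density
\[
\frac t{\Gamma(\alpha+1)}\Big(s+\log\frac{g(w)}t\Big)_+^\alpha e^{-s}.
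\]
So on the event $V>0$, the pair $(W/\sqrt\tau,V)$ has density $Kt\,\ell(y,s)^\alpha p_a(s)$. Multiplying by $s/a$ and integrating, we find that $\R W$ has density
\begin{equation}\label{eq:dens}
r(y)=Kt\int_0^\infty\ell(y,s)^\alpha p_{a+1}(s)\,ds .
\end{equation}
If $W=Z_C$ then $t=g(0)$, $V>0$, and $\ell(y,s)=(1-y^TC^{-1}y/(2a))_+$. Thus $W/\sqrt\tau\sim R_{q,C}$ is independent of $V\sim G_a$. This gives both statements of Part 1.

2. Since $\alpha q=\alpha+1$, Jensen's inequality in (\ref{eq:dens}) and Lemma \ref{lem:int} give
\[
\int r^q\ \le\ (Kt)^q\iint\ell^{\alpha+1}p_{a+1}\ \le\ (Kt)^{q-1}\,\frac{\alpha+1}a .
\]
That is, $H_q(\R W)\ge n/2-\log t-\kappa$. Further,
\[
a=\E V_+\ge\E V=\alpha+1+\log t+H(W),
\]
so $n/2-\log t\ge H(W)$. This proves the first inequality in (\ref{eq:two}).

3. We may assume that the density $f$ of $X$ lies in $L^q$. Let $W=\sqrt{G_a/a}\,X$ have density $g$. For arbitrary $t>0$ put $L=G_a+\log(g(W)/t)$, so that $L_+=G_a\,\ell(X,G_a)$. The exponent conjugate to $q$ is $\alpha+1$. By H\"older's inequality and Lemma \ref{lem:int},
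\begin{equation}\label{eq:holder}
\E L_+=a\iint f(x)\,\ell(x,s)\,p_{a+1}(s)\,ds\,dx\ \le\ a\,\|f\|_q\Big(\frac{\alpha+1}{aKt}\Big)^{1/(\alpha+1)} .
\end{equation}
In particular $\E\log_+g(W)<\infty$, so $H(W)$ is finite by (\ref{eq:logplus}). Choose $\log t=n/2-H(W)$. Then $\E L_+\ge\E L=\alpha+1$. Raising (\ref{eq:holder}) to the power $\alpha+1$, and using $\|f\|_q^{\alpha+1}=e^{-H_q(X)}$, we obtain
\[
\Big(\frac{\alpha+1}a\Big)^\alpha\ \le\ \frac1K\,e^{H(W)-H_q(X)-n/2}.
\]
This is the second inequality in (\ref{eq:two}).

If equality holds, then equality in Lemma \ref{lem:int} gives $g\le t$ almost everywhere. Hence $\E(G_{\alpha+1}+\log(t/g(W)))_+=\alpha+1+n/2=a$, so our $t$ is the constant in (\ref{eq:taur}). Equality in H\"older's inequality shows that $\ell(x,s)^\alpha$ is almost everywhere a constant multiple of $f(x)$. By (\ref{eq:dens}), $\R W$ has density $f$.
\end{proof}

\subsection{Entropy comparison for $q<1$}\label{sec:pft}

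\begin{proof}[Proof of Proposition \ref{prop:key} for $q<1$]
1. The variable $\sigma=(b-1)/G_b$ has mean $1$ and density
\[
\pi_b(\theta)=\theta^{-b-1}\exp\big(b-1-\kappa_b-(b-1)/\theta\big).
\]
If $W$ has density $g$, then $(\R W,\sigma)=(\sqrt\sigma\,W,\sigma)$ has density
\begin{equation}\label{eq:Fmix}
F(x,\theta)=\theta^{-n/2}g(x/\sqrt\theta)\,\pi_b(\theta).
\end{equation}
For $W=Z_C$ this is proportional to $\theta^{-\gamma-1}e^{-\phi_0(x)/\theta}$, where $\phi_0(x)=b-1+\frac12x^TC^{-1}x$. Integrating over $\theta$ gives $\R Z_C\sim R_{q,C}$. For $X=R_{q,C}$ the functions $\phi$ and $\phi_0$ are proportional and both have mean $\gamma-1$, so they are equal. Hence $F_X=F$. That is, $X$ and its $q$-temperature are jointly distributed as $(\sqrt\sigma\,Z_C,\sigma)$, and so $\G X\sim Z_C$.

2. We take $\kappa=\kappa_\gamma-\kappa_b$. For $F$ as in (\ref{eq:Fmix}),
\[
-\sigma\log\big(\sigma^{\gamma+1}F(\sqrt\sigma\,W,\sigma)\big)=-\sigma\log g(W)+\sigma(\kappa_b-b+1)+b-1 .
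\]
This has mean $H(W)+\kappa_b$, so Lemma \ref{lem:var} gives the first inequality in (\ref{eq:two}).

3. Let $\tau$ be the $q$-temperature of $X$, and let $\widetilde\E$ denote expectation after size-biasing by $\tau$. Under this measure $W=X/\sqrt\tau$ has the law of $\G X$, with density $g$ say, and $(W,\tau)$ has density $\theta^{1+n/2}F_X(\sqrt\theta\,w,\theta)$. By (\ref{eq:FX}), the relative entropy of this density with respect to the probability density $g(w)\,\theta\,\pi_b(\theta)$ is
\[
\widetilde\E\Big[-\log g(W)-H_q(X)-\kappa+\Big(\gamma-1-\frac{\phi(X)}\tau\Big)-\Big(b-1-\frac{b-1}\tau\Big)\Big].
\]
Both inner brackets have mean $0$, since $\widetilde\E[\phi(X)/\tau]=\E\phi(X)=\gamma-1$ and $\widetilde\E[1/\tau]=1$. So the relative entropy equals $H(\G X)-H_q(X)-\kappa$, which is therefore nonnegative. If it vanishes, then $F_X$ has the form (\ref{eq:Fmix}), and so $X\sim\R\G X$.
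\end{proof}

\subsection{Optimality results}\label{sec:counter}

\begin{proof}[Proof of Proposition \ref{prop:nogo}]
1. We perturb $g=g_{q,I}$ so that the entropy changes only to second order, while the variance of $S\star T$ falls to first order. If $C_S=C_T=I$, then (\ref{eq:star}) gives $\E|S\star T|^2=\E\psi(W)$, where
\[
\psi(w)=\E\,\frac{a|w|^2}{G_{\alpha+1}+|w|^2/4}.
\]
Define $\Psi(x)=\E\,\psi(\sqrt{G_a/a}\,x+Z_I)$. This function is radial, takes values in $[0,4a)$, and tends to $4a$ at infinity. So it is not of the form $c_0+c_1|x|^2$ on $\re^n$.

The function $z\mapsto\E\psi(z+Z_I)$ is a Gaussian convolution, so it extends to an entire function bounded by $4a\,e^{|\mathrm{Im}\,z|^2/2}$. Since $\E e^{G_a/2}<\infty$, it follows that $\Psi$ is holomorphic for $|\mathrm{Im}\,x|^2<a$. Hence $\Psi$ is not of the form $c_0+c_1|x|^2$ on the support of $g$ either.

Let $h\ne0$ be the component of $\Psi$ orthogonal to $1$ and $|x|^2$ in $L^2(g)$. It is radial, and bounded on the support of $g$. For small $|\epsilon|$, let $S,T$ be independent with density $g(1+\epsilon h)$. They have mean $0$ and covariance $I$. Since $g^{q-1}$ is a combination of $1$ and $|x|^2$ on its support, $\int g^qh=0$, and so $N_q(S)=N_q(T)=1+O(\epsilon^2)$. On the other hand, $\E|S\star T|^2$ is a quadratic polynomial in $\epsilon$, with constant term $2n$ and linear coefficient $2\int gh\Psi=2\int gh^2$. By Proposition \ref{prop:max},
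\[
N_q(S\star T)\ \le\ \frac1n\E|S\star T|^2=2+\frac{2\epsilon}n\int gh^2+O(\epsilon^2).
\]
Any sufficiently small $\epsilon<0$ gives the result.

2. Suppose that $\Phi$ and $\omega$ exist. First let $q>1$. The support of $R_{q,sI}$ is the ball $|x|^2\le2as$. So $|\Phi(x,y,\omega)|^2\le2a(s+t)$ almost surely, for almost every $(x,y)$ with $|x|^2<2as$ and $|y|^2<2at$. Letting $s,t$ range over the rationals gives $|\Phi(x,y,\omega)|^2\le|x|^2+|y|^2$ almost everywhere. Take independent $S,T\sim R_{q,I}$. Then $|\Phi(S,T,\omega)|^2$ and $|S|^2+|T|^2$ both have mean $2n$, so they are equal. But their variances are $4\,\mathrm{Var}|S|^2$ and $2\,\mathrm{Var}|S|^2$, a contradiction.

Now let $q<1$. The density of $R_{q,sI}$ is
\[
g_s(x)=c\,s^{-n/2}\Big(1+\frac{|x|^2}{2(b-1)s}\Big)^{-\gamma}.
\]
This is holomorphic in $s$ on the sector $\Delta=\{|\arg s|<3\pi/4\}$. For $s\in\Delta$ and $\rho\ge0$ we have $|1+\rho/s|\ge\cos(3\pi/8)(1+\rho/|s|)$, so $|g_s|\le c'g_{|s|}$ with $c'$ independent of $s$. Let $B$ be the unit ball, and put
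\[
\xi(s)=\int_Bg_s,\qquad \Xi(s,t)=\iint\mathbb P\big(\Phi(x,y,\omega)\in B\big)\,g_s(x)g_t(y)\,dx\,dy .
\]
Then $\Xi$ is bounded and holomorphic on $\Delta^2$. We have $\Xi(s,t)=\xi(s+t)$ for $s,t>0$, and hence whenever $s$ and $t$ have positive real parts. For $z,\rho>0$ this gives
\[
\xi'(z)=\partial_s\Xi(z/2+i\rho,\ z/2-i\rho).
\]
The disc of radius $\rho/2$ about $z/2+i\rho$ lies in $\Delta$, so the right side is $O(1/\rho)$ by Cauchy's estimate. Hence $\xi$ is constant on $(0,\infty)$. This is false, since $\xi$ decreases from $1$ to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:range}]
1. Write $B_\rho$ for the centred ball of radius $\rho$, and $c=\mathrm{vol}(B_1)^{1-q}$. For small $\epsilon>0$, define $\rho$ by $\epsilon^q\rho^{n(1-q)}=1$. Let $X_1$ be uniform on $B_\epsilon$ with probability $1-\epsilon$, and uniform on $B_\rho$ otherwise. Let $X_2$ be uniform on $B_1$. Their densities satisfy $\int f_1^q\ge c$ and $\int f_2^q=c$.

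Under any coupling, $X_1+X_2$ lies in $B_{\rho+1}$, and lies outside $B_{1+\epsilon}$ with probability at most $\epsilon$. If it has density $f$, then the bound $\int_Af^q\le(\int_Af)^q\,\mathrm{vol}(A)^{1-q}$ gives
\[
\int f^q\ \le\ c(1+\epsilon)^{n(1-q)}+c(1+1/\rho)^{n(1-q)},
\]
which tends to $2c$ as $\epsilon\to0$. So the ratio of the left side of (\ref{eq:sum}) to the right side is at most $2^{2\gamma/n-1}+o(1)$, uniformly in the coupling. For small $\epsilon$ this is less than $1$, since $\gamma<n/2$.

2. Let $\mathcal F$ be the $\sigma$-field, and put $\mu=\E[X_1|\mathcal F]$. Then $X_1-X_2$ has mean $0$ and covariance $2I-2\E\mu\mu^T$. If $N_q(X_1-X_2)\ge2$, Proposition \ref{prop:max} forces $\mu=0$ and $X_1-X_2\sim R_{q,2I}$. Let $\zeta_i$ be the first coordinate of $X_i$, and $m_4=\E\zeta_1^4$. Then
\[
4m_4=\E(\zeta_1-\zeta_2)^4=2m_4+6\,\E\big(\E[\zeta_1^2|\mathcal F]\big)^2\ \ge\ 2m_4+6,
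\]
so $m_4\ge3$. But $\G R_{q,I}\sim Z_I$ gives $m_4=3a/(a+1)<3$.
\end{proof}

\end{document}
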